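\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wind}{\operatorname{wind}}
\numberwithin{equation}{section}

\title{Uniform squeezing is not a local property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, for every $n\geq 3$, a bounded pseudoconvex domain in $\C^n$ with
$C^\infty$-smooth boundary which is uniformly squeezing locally at each boundary point, but
which is not uniformly squeezing. We also show, for every $n\geq 2$, that the squeezing
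function does not localize at global peak points: along a sequence converging to such a point
it may tend to $0$, while the squeezing function of a local piece of the domain tends to $1$.
In both examples the Carath\'eodory and Kobayashi metrics remain comparable along the
sequence. The obstruction is the winding number of the Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $D\subset\C^n$ and a point $z\in D$, the \emph{squeezing function}
$S_D(z)$ is the supremum of all $r>0$ for which there is an injective holomorphic map
$F:D\to\B^n$ with $F(z)=0$ and $r\B^n\subset F(D)$. The domain is \emph{uniformly squeezing},
or \emph{holomorphic homogeneous regular}, if $\inf_D S_D>0$. These notions come from
\cite{LSY,Yeung,DGZ1}, and the following is known:
\begin{itemize}
\item[(1)] on a uniformly squeezing domain the Carath\'eodory metric $g_C$ and the Kobayashi
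metric $g_K$ are comparable \cite{LSY,Yeung};
\item[(2)] there is a constant $c_n>0$ such that $S_G\geq c_n$ for every bounded convex domain
$G\subset\C^n$ (\cite[Theorem 1]{NA}; see also \cite{Frankel,KZ});
\item[(3)] if $D$ is strongly pseudoconvex with smooth boundary, then $S_D(z)\to1$ as
$z\to bD$ \cite{DGZ2,DFW,KZ}.
\end{itemize}

The proof of (3) passes from a good local model of the boundary to an embedding of the whole
domain. One would like to have such a passage in general, that is, to bound $S_D$ from below
in terms of $S_{D\cap U}$, where $U$ is a neighbourhood of a boundary point. Bounded
holomorphic functions need not localize on irregular domains \cite{Sibony1}, so some
hypothesis is needed. The two natural ones are that the boundary be smooth, or that the point
be a peak point. We show that neither is enough.

\begin{theorem}\label{thm1}
Let $n\geq3$. There exists a bounded pseudoconvex domain $D\subset\C^n$ with
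$C^\infty$-smooth boundary such that the following hold:
\begin{itemize}
\item[a)] every $p\in bD$ has arbitrarily small neighbourhoods $U$ such that $D\cap U$ is
connected and $S_{D\cap U}\geq c_n/5$ on $D\cap U$;
\item[b)] there is a sequence $z_k\in D$ with $S_D(z_k)\to0$.
\end{itemize}
Moreover, $g_C(z_k,\cdot)\geq c\, g_K(z_k,\cdot)$ for some $c>0$ independent of $k$.
\end{theorem}

Smoothly bounded pseudoconvex domains which are not uniformly squeezing were found by
Forn\ae ss and Rong \cite{FR}; see \cite{Edigarian} for a recent example with real analytic
boundary. In those examples $g_C$ and $g_K$ are not comparable, so that (1) applies. The
obstruction in Theorem \ref{thm1} is of a different kind, and no local piece of the domain
detects it.

Localization of the squeezing function and of the Fridman invariants at peak points was
studied by Nikolov and Verma \cite{NV}. For the squeezing function one direction is easy. If
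$p$ is a peak point, then Kobayashi balls of a fixed radius about $z$ shrink to $p$ as
$z\to p$, and by restricting embeddings one gets $S_{D\cap U}(z)\geq S_D(z)-o(1)$. To our
knowledge the opposite inequality has remained open. It fails as badly as it can.

\begin{theorem}\label{thm2}
Let $n\geq2$. There exist a bounded pseudoconvex domain $D\subset\C^n$ with $0\in bD$, and a
sequence $z_k\to0$ in $D$, such that the entire function $e^{-z_1}$ peaks on $\overline D$ at
$0$ and the following hold:
\begin{itemize}
\item[a)] $S_D(z_k)\to0$;
\item[b)] if $U\subset\frac1{10}\B^n$ is an open neighbourhood of $0$, then for large $k$ the
points $z_k$ lie in one component $D_U$ of $D\cap U$, and $S_{D_U}(z_k)\to1$;
\item[c)] there are holomorphic maps $F_k:D\to\B^n$, with $F_k(z_k)=0$, which map
$F_k^{-1}\big((1-\frac1k)\B^n\big)$ biholomorphically onto $(1-\frac1k)\B^n$.
\end{itemize}
\end{theorem}

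The Fridman invariant $h^K_D(z)$ is the supremum of $\tanh r$ over all $r$ such that the
Kobayashi ball of radius $r$ about $z$ lies in a subdomain of $D$ biholomorphic to $\B^n$.
Using Carath\'eodory balls one defines $h^C_D(z)$ in the same way. One always has
$S_D\leq h^C_D\leq h^K_D$ \cite{NV}. Part c) gives $h^C_D(z_k)\geq1-\frac1k$ and
$g_C(z_k,\cdot)\geq(1-\frac1k)g_K(z_k,\cdot)$, and so we have the following.

\begin{corollary}
For $n\geq2$ there are a bounded pseudoconvex domain $D\subset\C^n$ and points $z_k\in D$ at
which $h^C_D$, $h^K_D$ and $g_C/g_K$ tend to $1$, while $S_D$ tends to $0$.
\end{corollary}

Both theorems rest on Lemma \ref{winding} below. Suppose that near $z_k$ the domain contains
a copy of a fixed domain with an essential loop, that this copy is twisted many times along
the loop, and that the loop is contractible in $D$. A good embedding has to undo the twist.
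This is possible if the loop, or a disc spanning it, is cut. It is impossible on all of $D$,
because the Jacobian would acquire a zero.

We do not know whether Theorem \ref{thm1} holds for $n=2$, or whether the domain in Theorem
\ref{thm2} can be taken with smooth boundary.

\section{Two lemmas on the squeezing function}

If $J$ is a nonvanishing continuous function on a closed curve $\gamma$, we let
$\wind_\gamma J$ denote its winding number.

\begin{lemma}\label{winding}
Let $Z\subset\C^n$ be a domain, let $\zeta\in Z$, let $\gamma$ be a closed curve in $Z$, and
let $a,r>0$. There is a number $N=N(Z,\zeta,\gamma,a,r)$ such that the following holds.
Let $D\subset\C^n$ be a bounded domain, and let $\iota:Z\to D$ and $P:D\to\B^n$ be holomorphic
maps such that
\begin{itemize}
\item[(i)] $\iota$ is injective and $\iota\circ\gamma$ is contractible in $D$,
\item[(ii)] $|\det(P\circ\iota)'(\zeta)|\geq a$, and
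\item[(iii)] $|\wind_\gamma\det\iota'|>N$.
\end{itemize}
Then $S_D(\iota(\zeta))\leq r$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of holomorphic maps $G:Z\to\B^n$ such that $\det G'$ has no
zeros and $|\det G'(\zeta)|\geq ar^n$. By the theorems of Montel and Hurwitz, $\mathcal F$ is
compact. The integer $\wind_\gamma\det G'$ depends continuously on $G\in\mathcal F$, so its
absolute value is bounded by some $N$.

Assume that $S_D(\iota(\zeta))>r$, and let $F:D\to\B^n$ be an injective holomorphic map with
$F(\iota(\zeta))=0$ and $r\B^n\subset F(D)$. The Cauchy estimates for
$P\circ F^{-1}:r\B^n\to\B^n$ give $|\det(P\circ F^{-1})'(0)|\leq r^{-n}$. Together with (ii)
this shows that $F\circ\iota\in\mathcal F$. Since $\det F'$ has no zeros in $D$, it follows
from (i) that
\[
\wind_\gamma\det(F\circ\iota)'=\wind_\gamma\det\iota'.
\]
This contradicts (iii).
\end{proof}

\begin{lemma}\label{convex}
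Let $G\subset\C^n$ be a bounded convex domain, let $\Omega\subset G$ be a domain, and let
$z\in\Omega$. Assume that $z+\xi\in\Omega$ whenever $z+2\xi\in G$ and $z-2\xi\in G$. Then
$S_\Omega(z)\geq c_n/5$.
\end{lemma}

\begin{proof}
Let $0<r<c_n$. By (2) there is an injective holomorphic map $F:G\to\B^n$ with $F(z)=0$ and
$r\B^n\subset F(G)$. Let $\ell$ be a complex linear functional with $\re\ell<1$ on $G-z$. The
function $q\mapsto\ell(F^{-1}(q)-z)$ on $r\B^n$ vanishes at $0$ and has real part less than
$1$. By the Schwarz lemma,
\[
|\ell(F^{-1}(q)-z)|\leq\frac{2|q|}{r-|q|}<\frac12\qquad\text{for }|q|<r/5.
\]
Since this holds for every such $\ell$, the vector $\xi=F^{-1}(q)-z$ satisfies
$z\pm2\xi\in G$. Hence $F(\Omega)\supset(r/5)\B^n$.
\end{proof}

\section{The Proof of Theorem \ref{thm1}}

We write points of $\C^n$ as $(x,\eta,w)\in\C\times\C\times\C^{n-2}$, and we set
\[
y:=x\eta-1.
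\]
On $\{x\neq0\}$ the functions $(x,y,w)$ are holomorphic coordinates. The boundary of our
domain will contain annuli in $\{y=0\}$, and the level sets of the defining function will be
twisted $k$ times around these annuli at the $k$th scale. Putting a sequence of models at
rapidly decreasing scales is a familiar way of obtaining a smooth boundary; see for instance
\cite{Sibony2}.

\subsection{The domain}

Fix a smooth convex function $\chi:\R\to\R$ such that $\chi(t)=0$ for $t\leq1$, $\chi'(t)>0$
for $t>1$, and $\chi(t)=t-3/2$ for $t\geq2$. Then $t-3/2\leq\chi(t)\leq t$ for $t\geq0$. For
$0<\epsilon\leq10^{-6}$ and $k\geq1$ we set
\begin{equation}
\epsilon_k:=\epsilon^{k^2},\qquad N_k:=|y|^2\,|40x|^{2k}\,e^{10^4|x|^2},\qquad
\psi:=\sum_{k\geq1}\epsilon_k\chi(N_k).
\end{equation}
On a given compact set in $\C^2$, each $C^l$-norm of $\chi(N_k)$ grows at most exponentially
with $k$. So $\psi$ is smooth on $\C^2$, and $\psi\to0$ locally uniformly as $\epsilon\to0$.
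Since $\log N_k$ is plurisubharmonic, so is $\psi$.

Let $X:=\{x\in\C:1/20<|x|<4\}$. For $x\in X$ we have that
\begin{equation}\label{ratios}
N_{k+1}\geq4N_k\qquad\text{and}\qquad\epsilon_{k+1}N_{k+1}\leq\tfrac1{30}\,\epsilon_kN_k.
\end{equation}
Consequently,
\begin{equation}\label{tail}
x\in X\ \text{ and }\ N_k\leq1\quad\Longrightarrow\quad
\psi\leq\sum_{j>k}\epsilon_jN_j\leq\epsilon_k/29.
\end{equation}

Next we choose a smooth positive function $\mu$ on $\C$, with $\log\mu$ subharmonic, such that
$\mu(y)=|1+y|^{-2}$ for $|y|\leq1/10$, $\mu(y)=64|y|^2$ for $|y|\geq1/2$, and $\mu(y)\leq100$
for $|y|\leq1$. It is obtained by taking a regularized maximum of the logarithms of these two
functions on $\{|y|<3/5\}$. The function $h:=|\eta|^2\mu(y)$ is smooth and plurisubharmonic on
$\C^2$, and $h=|x|^{-2}$ where $|y|\leq1/10$. Set
\begin{equation}
\varphi:=\chi(|x|^2/4)+\chi(h/100)+\epsilon\chi\big(200|y|^2e^{|x|^2+|\eta|^2}\big)+\psi.
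\end{equation}
This is a smooth nonnegative plurisubharmonic exhaustion function on $\C^2$. Its first two
terms vanish on the disc
\[
T_0:=\{\eta=\bar x,\ |x|\leq1\},
\]
and we fix $\epsilon$ so small that $\varphi<1/2$ on $T_0$. Choose $R\in(1/\sqrt2,1)$ such that
$R^2$ is a regular value of $\varphi$. We let $D$ be the component of
\[
\{|w|^2+\varphi(x,\eta)<R^2\}
\]
which contains $T_0\times\{0\}$. It is a bounded pseudoconvex domain with smooth boundary.

\begin{lemma}\label{spc}
If a point of $\overline D$ has $|y|\leq1/10$, then $x\in X$. The boundary $bD$ is strongly
pseudoconvex at all points where $y\neq0$.
\end{lemma}

\begin{proof}
On $\overline D\cap\{|y|\leq1/10\}$ we have $\chi(|x|^2/4)<1$ and $\chi(|x|^{-2}/100)<1$, and
hence $1/250<|x|^2<10$.

If $|y|\geq1/10$, then the third term of $\varphi$ is strictly plurisubharmonic. If
$0<|y|<1/10$, then $x\in X$, and $N_k>1$ for large $k$ by \eqref{ratios}. The Levi form of
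$N_k$ is $N_k(|\partial\log N_k|^2+10^4|dx|^2)$, which is positive definite since
$\partial\log N_k$ and $dx$ are linearly independent. So $\psi$ is strictly plurisubharmonic
at such a point.
\end{proof}

\subsection{The local estimate}

We prove part a). Near a strongly pseudoconvex point there are holomorphic coordinates in
which $D$ is convex, and there a) follows from (2). By Lemma \ref{spc} it remains to consider
a point $p\in bD$ with coordinates $x=x_0\in X$, $y=0$, $w=w_0$.

Write $x=e^s$ near $x_0=e^{s_0}$, and let $\sigma=\re s$. For $x\in X$, the function $\psi$ is
nondecreasing in $|y|$, and it vanishes only for $y=0$. Therefore the sets
\[
U:=\{|s-s_0|<a,\ |w-w_0|<a,\ \psi<b\},\qquad a,b>0\ \text{small},
\]
form a neighbourhood basis at $p$. We take $a$ so small that on $U$ we have $x\in X$ and
\begin{equation}\label{small}
2\cdot10^4\,\big||x|^2-|x_0|^2\big|\leq1.
\end{equation}
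We take $b\leq\epsilon_1$ so small that on $U$ we have $|y|<1/10$ and the third term of
$\varphi$ vanishes. Set
\[
d(s,w):=\min\big\{b,\ R^2-|w|^2-\chi(e^{2\sigma}/4)-\chi(e^{-2\sigma}/100)\big\}.
\]
This is a concave function, so $V:=\{|s-s_0|<a,\ |w-w_0|<a,\ d>0\}$ is convex. The set
\[
\Omega:=U\cap\{|w|^2+\varphi<R^2\}=\{(s,y,w):(s,w)\in V,\ \psi<d(s,w)\}
\]
is a union of discs centred on $\{y=0\}$ over $V$. So it is connected, and $\Omega=D\cap U$.

Fix $z\in\Omega$, and let $k\geq1$ be determined by
\begin{equation}\label{level}
\epsilon_{k+1}<d(z)\leq\epsilon_k.
\end{equation}
We will work in the coordinates $(s,v,w)$, where
\[
v:=y\,e^{ms},\qquad m:=k+10^4|x_0|^2.
\]
Define
\[
M:=\epsilon_k\chi(N_k)+\epsilon_{k+1}\chi(N_{k+1})+\sum_{j\geq k+2}\epsilon_j(N_j-3/2).
\]
Note that $M\leq\psi$.

\begin{lemma}
The function $M$ is convex as a function of $(s,v)\in\{|s-s_0|<a\}\times\C$.
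\end{lemma}

\begin{proof}
The second derivative of $|v|^2e^{g(\sigma)}$ in the direction $(\dot v,\dot\sigma)$ is
\[
e^g\big(2|\dot v|^2+4g'\dot\sigma\re(\bar v\dot v)+(g''+g'^2)|v|^2\dot\sigma^2\big).
\]
So this function is convex if $g''\geq g'^2$. Now $N_j=|v|^2e^{g_j(\sigma)}$, where
\[
g_j'=2(j-k)+2\cdot10^4(|x|^2-|x_0|^2),\qquad g_j''=4\cdot10^4|x|^2\geq100.
\]
By \eqref{small}, the functions $N_k$ and $N_{k+1}$ are convex, and hence so are the first
two terms of $M$.

Next, $\sum_{j\geq k+2}\epsilon_jN_j=|v|^2e^{g(\sigma)}$ with $e^g=\sum_{j\geq
k+2}\epsilon_je^{g_j}$. With the weights $p_j:=\epsilon_je^{g_j-g}$, which add up to $1$, we
have $g'=\sum p_jg_j'$ and $g''\geq\sum p_jg_j''\geq100$. By \eqref{ratios} we have
$p_{j+1}\leq p_j/30$. Thus $\sum p_j(j-k)\leq3$ and $|g'|\leq7$, so this sum is also convex.
\end{proof}

It follows that
\[
G:=\{(s,v,w):(s,w)\in V,\ M<d(s,w)\}
\]
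is a bounded convex domain containing $\Omega$. We check the hypothesis of Lemma
\ref{convex}. Assume that $z\pm2\xi\in G$, and set $z':=z+\xi\in G$. Since $d$ is concave and
positive on $G$, we get from \eqref{level} that
\[
\tfrac12\epsilon_{k+1}<\tfrac12d(z)\leq d(z')\leq\tfrac32d(z)\leq\tfrac32\epsilon_k.
\]
So at $z'$ we have
\[
\epsilon_k\chi(N_k)\leq M+2\epsilon_{k+2}<2\epsilon_k.
\]
This gives $N_k<4$, and by \eqref{ratios} the terms of $\psi$ with index $j<k$ vanish at $z'$.
There are two cases.
\begin{itemize}
\item[1)] If $N_{k+1}(z')\geq1$, then $N_j(z')\geq4$ for all $j\geq k+2$, and hence
$\psi(z')=M(z')<d(z')$.
\item[2)] If $N_{k+1}(z')<1$, then $\psi(z')\leq\epsilon_{k+1}/29<d(z')$ by \eqref{tail}.
\end{itemize}
In either case $z'\in\Omega$. Lemma \ref{convex} gives $S_\Omega(z)\geq c_n/5$, and a) is
proved.

\subsection{The global obstruction}

Write $w=(w_1,w'')$, and let
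\[
Z:=\{(x,v,\omega)\in\C\times\C\times\C^{n-2}:1/2<|x|<2,\ |v|<1,\ |\omega|<1\}.
\]
Let $\zeta:=(1,0,0)$, and let $\gamma$ be the circle $\{|x|=1,\ v=0,\ \omega=0\}$. Set
$\beta:=e^{-2\cdot10^4}$. For a given $k$ we write $\delta=\epsilon_k$, and we define an
injective map $\iota_k:Z\to\C^n$ by keeping $x$ and setting
\[
\eta=\frac{1+\beta(40x)^{-k}v}{x},\qquad w_1=R-\delta(2+\omega_1),\qquad
w''=\tfrac12\sqrt\delta\,\omega''.
\]
On $\iota_k(Z)$ we have $y=\beta(40x)^{-k}v$. So there the first three terms of $\varphi$
vanish and $N_k\leq1$, and \eqref{tail} gives $\varphi\leq\delta/29$. On the other hand,
\[
R^2-|w|^2\geq\delta(2R-9\delta-1/4)>\delta.
\]
Hence $\iota_k(Z)\subset\{|w|^2+\varphi<R^2\}$. By shrinking $w$ to $0$, the curve
$\iota_k\circ\gamma$ is deformed within this set to the boundary of $T_0\times\{0\}$. This
shows that $\iota_k(Z)\subset D$ and that $\iota_k\circ\gamma$ is contractible in $D$.
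Moreover $\det\iota_k'$ is a constant multiple of $x^{-k-1}$, and so
\begin{equation}\label{twist}
\wind_\gamma\det\iota_k'=-(k+1).
\end{equation}

Now set $q:=\delta/(\delta+R-w_1)$ and
\[
P_k:=\big(x,\ q\,\beta^{-1}(40x)^ky,\ q,\ q\,w''/\sqrt\delta\big).
\]
We claim that $P_k$ is bounded on $D$, independently of $k$. Let $\tau:=|R-w_1|$. On $D$ we
have $\re(R-w_1)>0$, so $|q|\leq\delta/\max\{\delta,\tau\}$. We also have
$\varphi+|w''|^2<R^2-|w_1|^2\leq2\tau$, and therefore
\[
|w''|^2\leq2\tau,\qquad|(40x)^ky|^2\leq N_k\leq\tfrac32+\chi(N_k)\leq\tfrac32+2\tau/\delta.
\]
The claim follows. Furthermore, the composition
\[
P_k\circ\iota_k(x,v,\omega)=\Big(x,\ \frac v{3+\omega_1},\ \frac1{3+\omega_1},\
\frac{\omega''}{2(3+\omega_1)}\Big)
\]
does not depend on $k$, and it is biholomorphic near $\zeta$.

Set $z_k:=\iota_k(\zeta)$. After dividing the maps $P_k$ by a fixed constant we may apply
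Lemma \ref{winding}, with $a$ independent of $k$, and \eqref{twist} gives $S_D(z_k)\to0$.
Finally, the maps $\iota_k$ and $P_k$ give constants $C,c'>0$ such that for all $k$ and
$\xi\in\C^n$
\[
g_K(z_k,\iota_k'(\zeta)\xi)\leq C|\xi|,\qquad g_C(z_k,\iota_k'(\zeta)\xi)\geq c'|\xi|.
\]
This completes the proof of Theorem \ref{thm1}.\qed

\section{The Proof of Theorem \ref{thm2}}

We start with an outline. The twisted loops must now shrink to the peak point, while the discs
spanning them must leave a fixed neighbourhood of it. We first construct a compact model,
consisting of a twisted piece of the ball and a totally real disc. We then place a sequence of
such models in a cone, each with one point of its disc pulled far out, and we join them to the
rest of the domain by arcs. The use of functions of one variable to stretch or to shrink a
part of a set follows the method of exposing points in \cite{FW,DFW}.

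\subsection{The model}

We keep the coordinates $(x,\eta,w)$ and the function $y=x\eta-1$, and we now allow $n=2$. For
an integer $m\geq1$ set
\[
v:=(4x)^my,\qquad H:=(x,v,w),\qquad\Lambda:=\{|y|\leq1/2,\ |\eta|\leq10,\ |H|\leq1\}.
\]
The polynomial map $H$ is injective on $\{x\neq0\}$, and $x\neq0$ on $\Lambda$. Let
\[
Z:=\{(x,v,w)\in\B^n:|x|>1/2\}.
\]
This domain does not depend on $m$, and $H^{-1}(\overline Z)\subset\Lambda$.

Fix a smooth function $\rho:(0,1]\to(0,1/8]$ such that $\rho(t)=\sqrt t$ near $0$,
$\rho(t)=1/8$ for $t\geq1/3$, and $\max t/\rho(t)=20$. The maximum is attained at some
$t_1<1/3$. Set
\[
T:=\{0\}\cup\big\{\big(\rho(t)e^{i\theta},\ t\rho(t)^{-1}e^{-i\theta},\ 0\big):0<t\leq1,\
\theta\in\R\big\}.
\]
On $T$ we have $x\eta=t$, and near the origin $T$ is the plane $\{\eta=\bar x,\ w=0\}$. Using
the coordinates $(x,x\eta)$ away from the origin, one sees that $T$ is a smooth totally real
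disc. It meets $\{x=0\}$ only at the origin, and $T\cap\Lambda=T\cap\{t\geq1/2\}$. Let
\[
E:=\Lambda\cup T,\qquad q:=(t_1/20,\,20,\,0)\in T.
\]
On $E$ we have $|H|\leq1$ and $|\eta|\leq20$.

We will use the following form of Mergelyan's theorem \cite[Theorem 20]{FFW}. Let
$K\subset\C^2$ be compact and let $M$ be a smooth compact totally real surface with boundary,
such that $\overline{M\setminus K}$ is also a surface with boundary, and such that $K$ and
$K\cup M$ are polynomially convex. Then a function which is holomorphic near $K$ and smooth on
$M$ is a limit of polynomials, uniformly on $K$ and in the $C^1$-norm on $M$.

\begin{lemma}\label{model}
Let $O$ be an open neighbourhood of $q$, and let $\epsilon>0$. There exist arbitrarily small
pseudoconvex open neighbourhoods $V$ of $E$, and an injective holomorphic map $f:V\to\C^n$,
such that
\begin{itemize}
\item[(i)] $|f-\mathrm{id}|<\epsilon$ on $\Lambda$,
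\item[(ii)] $|H\circ f|<1+\epsilon$ on $V$, and
\item[(iii)] the first component of $f$ has no zeros in $V\setminus O$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $E$ is polynomially convex. The set $\Lambda$ is polynomially convex by its
definition. On $T':=T\cap\{t\leq1/2\}$ the polynomial $y$ is real, and its fibres are the
origin and circles in the curves $\{x\eta=t\}$. These fibres are polynomially convex, since
polynomials restrict to all Laurent polynomials in $x$. Hence $T'$ is polynomially convex
\cite[Theorem 1.2.16]{Stout}. The polynomial $y$ maps $\Lambda$ into $\{|y|\leq1/2\}$ and $T'$
onto $[-1,-1/2]$, and $E\cap\{y=-1/2\}=\Lambda\cap\{y=-1/2\}$ is polynomially convex. So $E$ is
polynomially convex by Kallin's lemma \cite[Theorem 1.6.19]{Stout}. In particular $E$ has a
basis of pseudoconvex neighbourhoods.

It suffices to construct $f$ for $n=2$, since we may then let it act as the identity in $w$.
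Set
\[
K:=\{|y|\leq3/5,\ |\eta|\leq11,\ |x|^2+|v|^2\leq2\}.
\]
Then $\Lambda$ lies in the interior of $K$, and $K\cap T=T\cap\{t\geq2/5\}$. By the argument
above, $K\cup T$ is polynomially convex. Choose a diffeomorphism $f_0$ of $T$ which is the
identity on $\{t\geq1/3\}$ and which sends $q$ to the origin. Extend it as the identity to a
neighbourhood of $K$. Let $f_j$ be polynomial maps converging to $f_0$, uniformly on $K$ and
in the $C^1$-norm on $T$.

For large $j$ the differential of $f_j$ is invertible at each point of $E$. On $\Lambda$ this
follows from the Cauchy estimates. On $T$ it holds because the differential maps a totally
real plane onto a totally real plane. Moreover, $f_j$ is injective on $E$ for large $j$.
Otherwise, since $f_0$ is injective on $E$, there would be pairs of distinct points with the
same image under $f_j$, converging to a single point of $E$. If this point lies in $\Lambda$,
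we contradict the convergence $f_j\to\mathrm{id}$ near it. If it lies in $T\setminus\Lambda$,
we contradict the $C^1$-convergence on $T$. Thus $f_j$ is injective on a neighbourhood of $E$.

Finally, $f_0(E)=E$, and the first component of $f_0$ vanishes on $E$ only at $q$. So
(i)--(iii) hold for $f=f_j$ if $j$ is large and $V$ is small.
\end{proof}

\subsection{Placing the models in a cone}

In the target we use coordinates $z=(z_1,z_2,z')$. Let
\[
\Gamma:=\{z\in\C^n:|z|<3\re z_1,\ |z|<3\}.
\]
For $k\geq2$ we set $a_k:=4^{-k}$, and we define on $\{\re\eta<20+1/k\}$ the injective map
\[
A_k(x,\eta,w):=\Big(3a_k+\big(1+k(20-\eta)\big)^{-1/2},\ \ a_k\big(2+i+x/8\big),\ \ a_kw/8\Big).
\]
The principal branch of the inverse square root has argument in $(-\pi/4,\pi/4)$, and its
modulus is at most $1$ for $\re\eta\leq20$. From this we get, for any choice of $m$, that
\begin{equation}\label{place}
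A_k(E)\subset\Gamma,\qquad\re z_1(A_k(q))>1,\qquad\sup_\Lambda|A_k|\leq6a_k+(10k)^{-1/2}.
\end{equation}

In the $z_2$-plane we consider the pairwise disjoint strips $\Sigma_k$, and the notches
$\Pi_k$, given by
\[
\Sigma_k:=\{|\im z_2-a_k|<a_k/4\},\qquad\Pi_k:=\Sigma_k\cap\{\re z_2>a_k\}.
\]
The set $A_k(E)$ lies over the closed disc $\Delta_k\subset\Pi_k$ with centre $(2+i)a_k$ and
radius $a_k/8$. Let $e_k$ be the leftmost point of $\Delta_k$. The point $(-1,-1,0)$ belongs to
$H^{-1}(\overline Z)$, and its image is
\[
p_k:=A_k(-1,-1,0)=(\alpha_k,e_k,0),\qquad\text{where }3a_k<\alpha_k\to0.
\]
Let $I_k$ be the line segment from $p_k$ to $(\alpha_k,(i-1)a_k,0)$. It lies in $\Gamma$, over
$\Sigma_k$. Set
\[
Y_k:=A_k(E)\cup I_k\cup\big(\overline\Gamma\cap\{z_2\notin\Pi_k\}\big).
\]

\begin{lemma}\label{shrink}
Let $V'$ be an open neighbourhood of $A_k(E)$. There exist an open set $\Omega\subset\C$, with
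$Y_k\subset\{z_2\in\Omega\}$, and an injective holomorphic map $\Phi:\{z_2\in\Omega\}\to\C^n$,
such that
\begin{itemize}
\item[(i)] $\Phi(Y_k)\subset V'$,
\item[(ii)] $\Phi$ is as close to the identity on $A_k(E)$ as we wish, and
\item[(iii)] the first component of $\Phi$ satisfies
$|\Phi_1(z)-\alpha_k|\leq2|z_1-\alpha_k|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b:=(1+i)a_k$ be the midpoint of the end of the notch. Set $L:=\{|z_2|\leq3\}\setminus\Pi_k$
and $J:=[b,e_k]$. The compact set $Q:=L\cup J\cup\Delta_k$ has connected complement, and $Y_k$
lies over $Q$. There is a constant $C$ such that any two points of $Q$ are joined in $Q$ by a
path of length at most $C$ times their distance.

Let $\tau>0$ be small, and let $0<\lambda<\tau/5$. Choose a continuous function
$g:Q\to[\lambda,1]$ such that $g=\lambda$ on $L$, $g=1$ on $\Delta_k$, and $\int_Jg=\tau$. Let
$\phi_0$ be the primitive of $g$ on $Q$ which is the identity on $\Delta_k$. It maps $J$ onto
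$[e_k-\tau,e_k]$, and it equals $e_k-\tau+\lambda(z_2-b)$ on $L$. The set $L-b$ does not meet
the positive real axis, and $\lambda|z_2-b|<\tau$ on $L$. Hence $\phi_0$ is injective on $Q$.

By Mergelyan's theorem there are polynomials $\phi_j$ such that $\phi_j'\to g$ and
$\phi_j\to\phi_0$ uniformly on $Q$. They are injective on $Q$ for large $j$. Indeed, otherwise
there are distinct points $u_j,u_j'\in Q$ with the same image under $\phi_j$, and we may assume
that both sequences converge to the same point $u$. Integrating $\phi_j'$ along a short path
gives $0=g(u)(u_j-u_j')+o(|u_j-u_j'|)$, which is impossible. So for large $j$ the polynomial
$\phi:=\phi_j$ is injective on an open neighbourhood $\Omega$ of $Q$, and $|\phi'|<2$ there.
Set
\[
\Phi(z):=\big(\alpha_k+\phi'(z_2)(z_1-\alpha_k),\ \phi(z_2),\ \phi'(z_2)z'\big).
\]
Then (iii) holds, and (ii) holds for large $j$. For large $j$ the map $\Phi$ also sends $I_k$
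and $\overline\Gamma\cap\{z_2\in L\}$ to within a distance $O(\tau)$ of $p_k$. This gives (i).
\end{proof}

\subsection{The domain}

Let $\gamma$ be the circle $\{|x|=3/4,\ v=0,\ w=0\}$ in $Z$. For each $k\geq2$ we make the
following choices, in this order.

First we choose a point $\zeta_k\in Z$, so close to $(1,0,0)$ that an automorphism $\Psi_k$ of
$\B^n$ with $\Psi_k(\zeta_k)=0$ satisfies
\[
\Psi_k^{-1}\big((1-\tfrac1{2k})\overline{\B^n}\big)\subset Z.
\]
Then we choose the integer $m=m_k$ in the model to be larger than the number
$N(Z,\zeta_k,\gamma,1/2,1/k)$ of Lemma \ref{winding}. We denote the corresponding objects by
$H_k$ and $E_k$, and we set
\[
\iota_k:=A_k\circ H_k^{-1}:Z\to\C^n,\qquad z_k:=\iota_k(\zeta_k).
\]
(From now on a subscript $k$ on $z$ refers to this sequence.) By \eqref{place} we have
$z_k\to0$.

Next we apply Lemma \ref{model}, with $O=A_k^{-1}(\{\re z_1>1/2\})$ and a small $\epsilon>0$.
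This gives $V_k$, which we take inside the domain of $A_k$, and $f_k$. We then apply Lemma
\ref{shrink} with $V'=A_k(V_k)$ to get $\Phi_k$. Set
\[
W_k:=\Phi_k^{-1}(A_k(V_k)),\qquad
P_k:=\frac1{1+\epsilon}\,H_k\circ f_k\circ A_k^{-1}\circ\Phi_k:W_k\to\B^n.
\]
Then $W_k$ is a pseudoconvex open neighbourhood of $Y_k$. The map $P_k$ is injective on the set
$W_k'\subset W_k$ where its first component is nonzero. By part (iii) of the two lemmas,
\begin{equation}\label{local}
W_k\cap\tfrac1{10}\B^n\subset W_k'\qquad\text{as soon as }\alpha_k<1/10.
\end{equation}

By taking $\epsilon$ small, and then $\Phi_k$ close to the identity on $A_k(E_k)$, we can make
$P_k\circ\iota_k$ as close to the identity as we like on any compact subset of $Z$. So by the
Cauchy estimates and Rouch\'e's theorem we may arrange that
\begin{equation}\label{jac}
|\det(P_k\circ\iota_k)'(\zeta_k)|\geq1/2,
\end{equation}
and that there is an automorphism $\tilde\Psi_k$ of $\B^n$, close to $\Psi_k$, with
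\begin{equation}\label{cover}
\tilde\Psi_k(P_k(z_k))=0,\qquad
\tilde\Psi_k^{-1}\big((1-\tfrac1k)\B^n\big)\subset Z\cap P_k(\iota_k(Z)).
\end{equation}

The convex domain $G:=\Gamma\cap\{\re z_2<0\}$ is contained in every $W_k$. We let $D$ be the
component of the interior of $\Gamma\cap\bigcap_kW_k$ which contains $G$. The interior of an
intersection of pseudoconvex open sets is pseudoconvex, so $D$ is a bounded pseudoconvex
domain. Since $G\subset D\subset\Gamma$, we have $0\in bD$, and $e^{-z_1}$ peaks on
$\overline D$ at $0$.

\subsection{Conclusion of the proof}

For $j\neq k$ the set $W_j$ contains $\Gamma\cap\{z_2\in\Sigma_k\}$. So the open set
$\Gamma\cap W_k\cap\{z_2\in\Sigma_k\}$, which contains $A_k(E_k)\cup I_k$, lies in all the
$W_j$. Consider the annulus
\[
C:=\{y=0,\ w=0,\ 1/8\leq|x|\leq1\}\subset E_k.
\]
It contains $H_k^{-1}(\gamma)$ and the boundary of $T$. The set
$A_k\big(H_k^{-1}(\overline Z)\cup C\cup T\big)\cup I_k$ is connected and meets $G$, so it is
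contained in $D$. In particular $\iota_k(Z)\subset D$, and $\iota_k\circ\gamma$ is contractible
in $D$.

a) The function $\det A_k'$ has a holomorphic logarithm, and $\det H_k'=x(4x)^{m_k}$. Hence
$\wind_\gamma\det\iota_k'=-(m_k+1)$. By \eqref{jac}, Lemma \ref{winding} and the choice of
$m_k$, we get $S_D(z_k)\leq1/k$.

c) Set $F_k:=\tilde\Psi_k\circ P_k|_D$. The first coordinate has no zeros on $Z$. So
\eqref{cover} shows that $F_k^{-1}((1-\frac1k)\B^n)$ is contained in $W_k'$, where $F_k$ is
injective, and that it is mapped onto $(1-\frac1k)\B^n$.

b) Let $B\subset U$ be a ball centred at $0$. By \eqref{place}, for large $k$ the connected set
$\iota_k(\overline Z)\cup I_k$ lies in $D\cap B$, and it meets the convex set $G\cap B$. So it
lies in the component $D_U$ of $D\cap U$ which contains $G\cap B$. For large $k$ the map $F_k$
is injective on $D_U$ by \eqref{local}, and $F_k(D_U)\supset(1-\frac1k)\B^n$ by \eqref{cover}.
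Thus $S_{D_U}(z_k)\geq1-1/k$.\qed

\end{document}
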